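\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:~}}{\hfill\qed\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\begin{document}

\title{Adiabatic evolution of 1D shape resonances: the exact error, with and without artificial interface conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

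\begin{abstract}
The adiabatic evolution of a cluster of shape resonances is studied in $L^2(\R)$, after an exterior complex scaling of angle $\tau$. With the artificial interface conditions of Faraj, Mantile and Nier, the error is $\Oh(\varepsilon)$, uniformly in the semiclassical parameter and on every time scale. For the physical Hamiltonian it is still $\Oh(\varepsilon)$ on the island, and also on the whole line if no level approaches the threshold. In general it is
$\Oh\big(\varepsilon(\ln\frac1\varepsilon\,\ln\ln\frac1\varepsilon)^{\tau/\pi}\big)$, and a double barrier model shows that this order is attained.
\end{abstract}

\section{Introduction}

A complex deformation turns a resonant state into an eigenvector. When the potential varies slowly, one would like to follow this eigenvector with the usual adiabatic theorem, but the deformed evolution is not contractive. This article determines what the lack of contractivity costs, in the model of quantum wells in a semiclassical island considered by Faraj, Mantile and Nier \cite{FMN}.

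For a real potential $\V(t)$ supported in $[a,b]$, the Hamiltonian of \cite{FMN} is
\begin{equation}\label{eq.H}
H^h_{\theta_0,\V(t)}(\theta)=-h^2e^{-2\theta 1_{\R\setminus(a,b)}}\partial_x^2+\V(t)\,,\qquad
u_{in}=e^{-\frac12(\theta_0+\theta)}u_{out}\,,\quad u'_{in}=e^{-\frac32(\theta_0+\theta)}u'_{out}\,.
\end{equation}
The indices denote the limits at $a$ or $b$ from inside and from outside $(a,b)$. The parameter $\theta=i\tau$ is that of the exterior complex scaling \cite{Sim}. The parameter $\theta_0=i\tau_0$ is artificial, and the physical model is $\theta_0=0$. For $\theta_0=\theta$ the evolution is contractive. Theorem~7.1 of \cite{FMN} treats this case, with $\theta_0=\theta=ih^{N_0}$, $N_0>1$, and $\varepsilon=e^{-S/h}$. It says that the solution of
$$
i\varepsilon\partial_tu=H^h_{\theta_0,\V(t)}(\theta)u\,,
$$
issued from the spectral subspace of a cluster of shape resonances, follows the reduced adiabatic dynamics up to an error $\Oh(\varepsilon^{1-\delta})$, for each $\delta>0$.

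Other approaches keep the physical Hamiltonian. The results of Perelman \cite{Per}, Abou Salem and Fr\"ohlich \cite{ASFr}, and Elgart and Hagedorn \cite{ElHa} concern time scales limited by the lifetime. Joye \cite{Joy} allows exponentially growing evolutions when the generator is analytic in time. For positive potentials, Mantile \cite{Man1}\cite{Man2} compares the modified and physical dynamics, with an error which is a power of $h$. The closest later work is that of Hitrik, Mantile and Sj\"ostrand \cite{HMS}. For a single resonance of the unmodified operator and $\ln\varepsilon\asymp-1/h$, they approximate exact solutions to any order $\varepsilon^N$, on time intervals of length $\varepsilon^{-N}$. Their norms are those of $\varepsilon$-dependent Helffer--Sj\"ostrand spaces, and they report in \cite[Section~1.3]{HMS} that they did not succeed with exterior complex distortions.

We keep the exterior scaling, the space $L^2(\R)$ and the first order approximation of \cite{FMN}. Set
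\begin{equation}\label{eq.Lambda}
\Lambda(T)=\ln(T+20)\,\ln\ln(T+20)\,,\qquad \nu=\frac{\tau-\tau_0}{\pi-2\tau_0}\,.
\end{equation}
For $0\le\tau_0\le\tau$, $e^{-c_1/h}\le\tau\le\frac\pi4$ and every $\varepsilon\in(0,1]$, Theorem~\ref{th.main} bounds the error by
\begin{equation}\label{eq.intro}
C\,\varepsilon\,\Lambda(1/\varepsilon)^{\nu}\,,
\end{equation}
with $C$ independent of $h,\varepsilon,\tau,\tau_0$. The cluster need not have width $\Oh(h)$. The bound becomes $C\varepsilon$ in each of the following cases:
\begin{itemize}
\item $\theta_0=\theta$, so that the theorem of \cite{FMN} holds with $\delta=0$;
\item $\theta=ih^{N_0}$ and $\varepsilon=e^{-S/h}$, so that in the regime of \cite{FMN} the artificial conditions can be removed at no cost;
\item the error is measured in $L^2((a,b))$;
\item the Dirichlet spectrum on $(a,b)$ stays away from the threshold $0$.
\end{itemize}
One might then expect $\Oh(\varepsilon)$ to hold without restriction. This is false. For the physical Hamiltonian, Theorem~\ref{th.lower} shows that \eqref{eq.intro}, including its exponent $\tau/\pi$ and its iterated logarithm, is the exact order of the worst error over the class of potentials of \cite{FMN}. The estimate is thus optimal for $\tau_0=0$ and for $\tau_0=\tau$. No optimality is claimed in between.

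The loss comes from a weakly bound state whose spatial extension contracts in a self-similar way. Such a state leaves a small incoming wave behind it at each of about $\ln\frac1\varepsilon$ scales, and the complex scaling amplifies incoming waves. Self-similar solutions in expanding or contracting force fields were studied by Berry and Klein \cite{BeKl}; see \cite{SoPo}\cite{CJKN} for other adiabatic effects at a threshold. Three further tools are borrowed. The exterior wave is expressed through its boundary trace, as in the theory of transparent boundary conditions \cite{AABES}. The resolvent is compared with those of the Dirichlet and filled well problems, as in \cite{HeSj}\cite{FMN}. The first order corrector is that of Kato \cite{Kat1} and Avron, Seiler and Yaffe \cite{ASY}.

\medskip
The article is organized as follows.
\begin{itemize}
\item Section~\ref{se.scaling} presents \eqref{eq.H} as a deformation of a dissipative operator.
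\item Section~\ref{se.growth} bounds the deformed evolution, without any restriction on the speed of variation of the potential. This is the main step.
\item Section~\ref{se.proj} introduces the semiclassical assumptions and estimates the resonant projector.
\item The adiabatic theorem is stated and proved in Section~\ref{se.adiab}, and its optimality in Section~\ref{se.lower}.
\item Two appendices contain the estimates on integral transforms and on the self-similar profile.
\end{itemize}

\section{Exterior complex scaling and the reference dynamics}\label{se.scaling}

The change of variable $y=x/h$ reduces \eqref{eq.H} to $h=1$; it divides the total variation of a measure potential by $h$. A change of time scale reduces the evolution to $\varepsilon=1$. In Sections~\ref{se.scaling} and~\ref{se.growth}, $I$ is therefore an arbitrary bounded open interval, and $I_0\subset I$ is a compact interval at distance larger than $1$ from $\partial I$. The real potential $\V=\V_1+\V_2$ satisfies
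\begin{equation}\label{eq.V}
\V_1\in C^1([0,T];L^\infty(I))\,,\qquad \V_2\in C^1([0,T];\mathcal M_b(I_0))\,,\qquad \|\V_1(t)\|_{L^\infty}\le\frac1c\,,
\end{equation}
where $\mathcal M_b$ denotes bounded measures. We take $0\le\tau_0\le\tau\le\frac\pi4$ with $\tau>0$, and set
$$
\alpha=\tau-\tau_0\,,\qquad \sigma_0=e^{-2i\tau_0}\,,\qquad E=\R\setminus\bar I\,.
$$
In these two sections the constants $C$ depend only on $c$.

\subsection{The deformed Hamiltonians}

For $0\le\Imag\vartheta<\frac\pi2-\tau_0$, let $H_\vartheta(t)$ act as $-\partial^2+\V(t)$ on $I$ and as $-\sigma_0e^{-2\vartheta}\partial^2$ on $E$. Its domain consists of the $u\in H^1(\R\setminus\partial I)$ for which the result is in $L^2$ and
$$
u_{in}=e^{-\vartheta/2}u_{out}\,,\qquad u'_{in}=\sigma_0e^{-3\vartheta/2}u'_{out}\qquad\text{on }\partial I\,.
$$
Multiplication by the phase $e^{-\theta_0}$ on $E$ conjugates \eqref{eq.H} to $H_{i\alpha}(t)$, and we identify the two operators. The reference operator $H_0(t)$ is associated with the form
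$$
\int_I|u'|^2+\sigma_0\int_E|u'|^2+\int\V(t)|u|^2\,,\qquad u\in H^1(\R)\,.
$$
Hence $iH_0(t)$ is maximal accretive. When $\tau_0=0$, $H_0(t)$ is the physical self-adjoint Hamiltonian. We use the bilinear pairing $(f,g)=\int fg$ and write $B^{\top}$ for the transpose of $B$. Green's formula gives $(f,H_\vartheta g)=(H_\vartheta f,g)$ on $D(H_\vartheta)$.

From now on, $x>0$ denotes the distance to $I$ on each half-line of $E$. The sine transform
$\hat f(k)=\sqrt{2/\pi}\int_0^\infty f(x)\sin(kx)\,dx$
has one component for each half-line. The Dirichlet realization $H^E_\vartheta$ of $-\sigma_0e^{-2\vartheta}\partial^2$ on $E$ multiplies $\hat f$ by $\sigma_0e^{-2\vartheta}k^2$. Operators on $L^2(I)$ or $L^2(E)$ are extended by $0$ to $L^2(\R)$.

Let $A$ be the self-adjoint operator equal to $0$ on $L^2(I)$ and to $i(x\partial_x+\frac12)$ on $L^2(E)$. For real $\vartheta$, the exterior dilation $f(x)\mapsto e^{\vartheta/2}f(e^\vartheta x)$ is $e^{-i\vartheta A}$, and $H_\vartheta=e^{-i\vartheta A}H_0e^{i\vartheta A}$. The rotation by an angle $\beta$ is $e^{\beta A}$. Since complex conjugation changes $A$ into $-A$,
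\begin{equation}\label{eq.rot}
(f,g)=(e^{\beta A}f,e^{\beta A}g)\qquad\text{for }f,g\in D(e^{\beta A})\,.
\end{equation}

Let $z\notin\sigma_0e^{-2\vartheta}\R_+$, and choose $\sqrt z$ so that $\Imag(e^{i\tau_0+\vartheta}\sqrt z)>0$. Define $\F(z,t):H^1(I)\to H^1(I)'$ by
$$
(g,\F(z,t)f)=\int_I\big(f'g'+(\V(t)-z)fg\big)-ie^{-i\tau_0}\sqrt z\sum_{\partial I}fg\,.
$$
Let $J_\vartheta(z)$ extend $f\in H^1(I)$ to each half-line by $e^{\vartheta/2}f_{in}\exp(ie^{i\tau_0+\vartheta}\sqrt z\,x)$. Solve $(H_\vartheta-z)u=f$ on $E$, and insert the result in the interface conditions. Whenever $\F(z,t)$ is invertible, this gives the Krein type formula
\begin{equation}\label{eq.krein}
(H_\vartheta(t)-z)^{-1}=(H^E_\vartheta-z)^{-1}+J_\vartheta(z)\F(z,t)^{-1}J_\vartheta(z)^{\top}\,.
\end{equation}

\subsection{A contractive dynamical system}

A path $w$ is called \emph{admissible} for $H_\vartheta$ if it is $C^1$ in $L^2(\R)$, $w(t)\in D(H_\vartheta(t))$, and $H_\vartheta(t)w(t)$ is continuous.

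\begin{lemma}\label{le.U}
There is a strongly continuous dynamical system of contractions $U(t,s)$, $0\le s\le t\le T$, with the following properties. If $f\in D(H_0(s))$, then $U(\cdot,s)f$ is admissible and solves $i\dot u=H_0u$. Every admissible path satisfies
\begin{equation}\label{eq.duhamel}
w(t)=U(t,s)w(s)+\int_s^tU(t,t')(\dot w+iH_0w)(t')\,dt'\,.
\end{equation}
The transpose $U(t,s)^{\top}$ is the propagator from $s$ to $t$ of the reversed potential $\V(t+s-\cdot)$.
\end{lemma}

\begin{proof}
Take a real $\chi\in C_0^\infty(I)$ equal to $1$ near $I_0$, and set $\varphi(t)=\frac12\chi\,(|\cdot|*\V_2(t))$. The functions $\varphi$, $\varphi'$ and $\V-\varphi''$ belong to $C^1([0,T];L^\infty)$. On $I$,
$$
e^{-\varphi}H_0e^{\varphi}=-\partial^2-2\varphi'\partial+\V-\varphi''-\varphi'^2\,.
$$
This operator has a constant domain and is strongly $C^1$ on it. It generates contractions for the norm $\|e^{\varphi(t)}\cdot\|$, which is Lipschitz in $t$. The family is thus stable in Kato's sense \cite[Proposition~3.4]{Kat2}, and remains so after adding the bounded term $-i\dot\varphi$.

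A stable, strongly $C^1$ family with constant domain has a dynamical system which preserves this domain and is strongly $C^1$ on it in both variables \cite[Chapter~5, Theorem~4.8]{Paz}. Undoing the conjugation gives $U$ and \eqref{eq.duhamel}. Accretivity gives $\|U\|\le1$. Finally, if $u$ and $\check u$ solve the direct and the reversed equation, then $(\check u(t+s-t'),u(t'))$ does not depend on $t'$. This identifies the transpose.
\end{proof}

\section{Growth estimates for the deformed dynamics}\label{se.growth}

Put $U_E(t)=e^{-itH_0^E}1_E$ and $Z(t,s)=U(t,s)-U_E(t-s)$. The sine transform shows that
\begin{equation}\label{eq.UE}
\|e^{\beta A}U_E(t)f\|\le\|e^{\beta A}f\|\,,\qquad 0\le\beta<\frac\pi2-\tau_0\,,\quad t\ge0\,.
\end{equation}
So only the emitted wave $Z(t,s)f$ needs to be studied. We estimate it for a total angle close to $\frac\pi2$, and then interpolate.

\subsection{Representation of the emitted wave}

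Fix $f\in L^2(\R)$ and write
$$
u(t)=U(t,0)f\,,\qquad v(t)=Z(t,0)f\,,\qquad M=\max_{[0,T]}\|v(t)\|\,.
$$
For a function $g$ of time, set $g^\sharp(z)=\int_0^Te^{-iz(T-t)}g(t)\,dt$. We treat the right half-line, the left one being symmetric, and continue its coordinate $x$ to negative values inside $I$.

Let $\D(t)$ be the differential expression of $H_0(t)$, applied separately on $I$ and on $E$. A \emph{test function} is a path $p\in C^1([0,T];L^2)$ with values in $H^1(\R)$, such that $\D p\in C^0([0,T];L^2)$ and such that $\sigma_0p'_{out}-p'_{in}$ equals $1$ at the right end of $I$ and $0$ at the left end.

\begin{lemma}\label{le.G}
The quantity
\begin{equation}\label{eq.G}
G(z)=-i\big(p(T),u(T)\big)+ie^{-izT}\big(p(0),u(0)\big)+\int_0^Te^{-iz(T-t)}\big((\D-z)p+i\dot p\,,u\big)\,dt
\end{equation}
does not depend on the test function $p$. It is entire in $z$ and polynomially bounded for $\Imag z\le0$. On the right half-line,
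\begin{equation}\label{eq.vhat}
\widehat{v(T)}(k)=i\sigma_0\sqrt{2/\pi}\;k\,G(\sigma_0k^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
Analyticity and the polynomial bound are clear for a fixed $p$. For the other claims we may assume by density that $f\in D(H_0(0))$. Let $g(t)$ be the value of $u(t)$ at $x=0$. Green's formula gives $g=(\D p,u)-(p,i\dot u)$. An integration by parts in time then shows that $G=g^\sharp$. Moreover $\partial_t\hat u=-i\sigma_0k^2\hat u+i\sigma_0\sqrt{2/\pi}\,kg$, which yields \eqref{eq.vhat}.
\end{proof}

\subsection{Estimate near the critical angle}

A better bound will hold under the threshold condition
\begin{equation}\label{eq.N}
\F(0,t)\text{ is invertible and }\quad\max_{[0,T]}\|\F(0,t)^{-1}\|+\int_0^T\|\partial_t\F(0,t)^{-1}\|\,dt\le\frac1c\,.
\end{equation}
Here $\F(0,t)$ is the form of the Neumann problem on $I$.

\begin{proposition}\label{pr.key}
Let $\phi=\tau_0+\beta\in[\frac{3\pi}8,\frac\pi2)$, $0\le\beta_1\le\beta$ and $f\in D(e^{\beta_1A})$. Then $v(T)\in D(e^{\beta A})$ and
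\begin{gather}
\|e^{\beta A}v(T)\|\le C\big(BM+\|e^{\beta_1A}f\|\big)\,,\qquad B^2=\frac{\ln(T+20)}{\sin2\phi}\,,\label{eq.key}\\
\big|\big(e^{\alpha A}v(T)\big)\widehat{\ }\,(\rho)\big|\le\frac{CM}{\tau\sqrt\rho}\,,\qquad \rho>0\,.\label{eq.point}
\end{gather}
If \eqref{eq.N} holds and $\phi=\frac{3\pi}8$, then \eqref{eq.key} holds with $B=1$.
\end{proposition}

\begin{proof}
We may assume $\beta_1<\beta$, since the case of equality follows by taking a limit. Put $k=\rho e^{-i\beta}$ and $z=\sigma_0k^2=\rho^2e^{-2i\phi}$. By \eqref{eq.vhat} and Lemma~\ref{le.sine}, \eqref{eq.key} amounts to a bound on $\rho\,G(z)$ in $L^2(\R_+,d\rho)$. The test function will be chosen according to $\rho$.

\textbf{a) Low frequencies.} Take $p=\sigma_0^{-1}xe^{-\rho x}1_{x>0}$, so that $\|(\D-z)p\|\le C\rho^{1/2}$. As $p\in D(H_0^E)$, the part $U_E(t)f$ of $u$ contributes zero to \eqref{eq.G}. Also $(p,v(0))=0$. Thus
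\begin{equation}\label{eq.low}
\rho|G(z)|\le\int_0^\infty e^{-\rho x/2}|v(T,x)|\,dx+C\rho^{3/2}\|v^\sharp(z)\|\,.
\end{equation}
By \eqref{eq.L1}, the first term has norm at most $CM$ in $L^2(d\rho)$. By \eqref{eq.L3} with $r=\rho^2$, the second has norm at most $CBM$ in $L^2((0,1),d\rho)$.

Inequality \eqref{eq.low} holds for all $\rho>0$ and all $\phi\in(0,\frac\pi2)$, and so does
\begin{equation}\label{eq.triv}
\|v^\sharp(z)\|\le\frac M{\rho^2\sin2\phi}\,.
\end{equation}
For $\phi=\tau$ they give $\rho|G(z)|\le CM\tau^{-1}\rho^{-1/2}$. By Lemma~\ref{le.sine}, this proves \eqref{eq.point} once \eqref{eq.key} is known.

\textbf{b) High frequencies.} Let $\rho\ge1$ and $k'=\rho e^{-i\phi}$. Let $\chi$ be a fixed smooth function, equal to $0$ for $x\le-1$ and to $1$ for $x\ge-\frac12$. Take
$$
p=\frac{i}{(\sigma_0+e^{-i\tau_0})k}\Big(1_{x>0}\,e^{-ikx}+1_{x\le0}\,\chi(x)e^{ik'x}\Big)\,.
$$
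Then $(\D-z)p=\V_1p+p_1$, where $p_1$ is independent of $t$ and supported in $[-1,0]$, and $\|1_Ip\|+\|p_1\|\le C\rho^{-3/2}$. Since $u=v$ on $I$,
\begin{equation}\label{eq.high}
\rho|G(z)|\le\rho|(p,u(T))|+\rho|(p,u(0))|+C\rho^{-1/2}\big(\|v^\sharp(z)\|+\|(\V_1v)^\sharp(z)\|\big)\,.
\end{equation}
By \eqref{eq.L3}, the last term has norm at most $CBM$ in $L^2((1,\infty),d\rho)$.

In the first two terms, write $u=v+U_Ef$. Estimate \eqref{eq.L1}, used on both sides of $x=0$, bounds the contribution of $v$ by $CM$. For $U_Ef$, rotate the pairing by the angle $\beta_1$ with \eqref{eq.rot}. This replaces $e^{-ikx}$ by $\exp(-i\rho e^{-i(\beta-\beta_1)}x)$, up to a phase. By \eqref{eq.L1} and \eqref{eq.UE}, the contribution is at most $C\|e^{\beta_1A}f\|$. This proves \eqref{eq.key}.

\textbf{c) The threshold condition.} Assume \eqref{eq.N} and $\phi=\frac{3\pi}8$. For $\rho\ge1$, use \eqref{eq.triv} for $v$ and $\V_1v$ in \eqref{eq.high}; no factor $B$ appears.

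For $\rho\le1$, let $p(t)$ solve $(-\partial^2+\V(t))p=0$ in $I$, with $p'_{in}=-1$ at the right end and $p'_{in}=0$ at the left end. By \eqref{eq.N}, it is bounded and has bounded variation in $H^1(I)$. Extend it to each half-line by $p_{in}(1+\rho x)e^{-\rho x}$. This is a test function, and
$$
\max_{[0,T]}\big(\|p\|+\rho^{-2}\|(\D-z)p\|\big)+\int_0^T\|\dot p\|\,dt\le C\rho^{-1/2}\,.
$$
The same bound holds after applying $e^{\beta_1A}$ to the three functions. Splitting $u$ as in b), we get $\rho|G(z)|\le C\rho^{1/2}(M+\|e^{\beta_1A}f\|)$ for $\rho\le1$.
\end{proof}

\subsection{The deformed dynamical system}

Let $\X\subset L^2(\R)$ be the Banach space with norm
$$
\|f\|_\X=\|f\|+\frac1\tau\int_0^\infty|\hat f(k)|\,\frac{dk}{\sqrt k}\,.
$$
On $L^2(I)$ this is the $L^2$ norm.

\begin{theorem}\label{th.growth}
Assume \eqref{eq.V}. There is a strongly continuous dynamical system $U_{i\alpha}(t,s)$ on $L^2(\R)$ such that $U_{i\alpha}e^{\alpha A}f=e^{\alpha A}Uf$ for $f\in D(e^{\alpha A})$. Formula \eqref{eq.duhamel} holds with $(U_{i\alpha},H_{i\alpha})$ in place of $(U,H_0)$. Moreover
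\begin{gather}
\|U_{i\alpha}(t,s)\|\le C\Lambda(T)^{2\nu}\,,\label{eq.g1}\\
\|U_{i\alpha}(t,s)f\|\le C\Lambda(T)^{\nu}\|f\|_\X\,,\qquad\|1_IU_{i\alpha}(t,s)f\|\le C\|f\|_\X\,.\label{eq.g2}
\end{gather}
Under \eqref{eq.N}, $\Lambda(T)$ can be replaced by $1$.
\end{theorem}

By \eqref{eq.duhamel}, every classical solution of the deformed equation is given by $U_{i\alpha}$. Transposing \eqref{eq.duhamel} for the reversed potential shows that $u=U_{i\alpha}(\cdot,s)f$ is a weak solution for each $f\in L^2$: one has $\partial_t(w,u)=(\dot w-iH_{i\alpha}w,u)$ for all admissible $w$.

\medskip
\begin{proof}
Take $\phi=\frac\pi2-\delta$ with $\delta=\pi/(8\ln\ln(T+20))$, and $\beta=\phi-\tau_0>\alpha$. Then $B^2\le C\Lambda(T)$, $\alpha/\beta\le2\nu+C\delta$ and $\Lambda(T)^\delta\le C$. Hence
\begin{equation}\label{eq.opt}
B^{\alpha/\beta}\le C\Lambda(T)^\nu\,.
\end{equation}
Under \eqref{eq.N}, take $\phi=\frac{3\pi}8$ and $B=1$ instead. Proposition~\ref{pr.key} applies to $Z=Z(t,s)$ for all $s\le t$, and also to $Z^{\top}$ by Lemma~\ref{le.U}.

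\textbf{a)} With $\beta_1=0$, \eqref{eq.key} gives $\|e^{\beta A}Z^{\top}\|\le CB$. For $f\in D(e^{\beta A})$ we have $(g,Zf)=(e^{\beta A}Z^{\top}g,e^{\beta A}f)$, so that $\|Zf\|\le CB\|e^{\beta A}f\|$. Insert this bound for $M$ in \eqref{eq.key}, now with $\beta_1=\beta$. With \eqref{eq.UE} we obtain
$$
\|e^{\beta A}Uf\|\le CB^2\|e^{\beta A}f\|\,.
$$
Apply the three lines theorem to the matrix elements of $U_\vartheta=e^{-i\vartheta A}Ue^{i\vartheta A}$ between vectors with compact spectral support for $A$. It shows that $U_\vartheta$ is bounded and weakly continuous for $0\le\Imag\vartheta\le\beta$, holomorphic inside, and that $\|U_{i\alpha}\|\le(CB^2)^{\alpha/\beta}$. By \eqref{eq.opt} this is \eqref{eq.g1}. The intertwining relation and the composition law follow by density. Strong continuity follows from that of $U$ and from H\"older's inequality
\begin{equation}\label{eq.holder}
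\|e^{\alpha A}g\|\le\|g\|^{1-\alpha/\beta}\|e^{\beta A}g\|^{\alpha/\beta}\,,
\end{equation}
applied to $g=(U(t,s)-U(t',s'))f$ with $f\in D(e^{\beta A})$.

\textbf{b)} Let $f_1=e^{\alpha A}f$ belong to $\X$. By \eqref{eq.point} for $Z^{\top}$,
$$
|(g,Zf)|=|(e^{\alpha A}Z^{\top}g,f_1)|\le C\|g\|\,\|f_1\|_\X\,.
$$
Thus $\|Zf\|\le C\|f_1\|_\X$. Now \eqref{eq.key} with $\beta_1=\alpha$ gives $\|e^{\beta A}Zf\|\le CB\|f_1\|_\X$, and \eqref{eq.holder} gives $\|e^{\alpha A}Zf\|\le CB^{\alpha/\beta}\|f_1\|_\X$. Since
$$
U_{i\alpha}f_1=e^{\alpha A}Zf+e^{\alpha A}U_Ef\,,\qquad 1_IU_{i\alpha}f_1=1_IZf\,,
$$
both bounds of \eqref{eq.g2} hold for $f_1$. A general $f_1\in\X$ is the $L^2$ limit of the vectors $e^{-A^2/n}f_1$, which are in the range of $e^{\alpha A}$. They are Gaussian averages of real dilates of $f_1$, and real dilations preserve $\|\cdot\|_\X$. So \eqref{eq.g2} extends to $\X$.

\textbf{c)} Fix $\lambda$ so large that $\F(-\lambda,t)$ is coercive on $[0,T]$. By \eqref{eq.krein}, $R_\vartheta(t)=(H_\vartheta(t)+\lambda)^{-1}$ and $\dot R_\vartheta(t)$ are holomorphic in $\vartheta$ and continuous in $t$. For real $\vartheta$, \eqref{eq.duhamel} gives
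$$
R_\vartheta(t)=U_\vartheta(t,s)R_\vartheta(s)+\int_s^tU_\vartheta(t,t')\big(\dot R_\vartheta+i-i\lambda R_\vartheta\big)(t')\,dt'\,.
$$
This identity continues to $\vartheta=i\alpha$. Therefore
$\partial_{t'}\big(U_{i\alpha}(t,t')w\big)=U_{i\alpha}(t,t')(\dot w+iH_{i\alpha}w)$
holds when $w=R_{i\alpha}(\cdot)f$. It also holds at any time at which $w$ vanishes. At a given time, an admissible path is a sum of two paths of these types. This proves \eqref{eq.duhamel} for $H_{i\alpha}$.
\end{proof}

\section{Accurate estimates for the resonant projector}\label{se.proj}

We state the semiclassical assumptions in the original variables of \eqref{eq.H}. Fix $T>0$ and $0<c<\frac{b-a}4$. The real potential is $\V=\V_1+\V_2$, with $\V_1\in C^2([0,T];L^\infty((a,b)))$ and $\V_2\in C^2([0,T];\mathcal M_b([a+c,b-c]))$. Let $H_D(t)$ be the Dirichlet realization of $-h^2\Delta+\V(t)$ on $(a,b)$. We assume that, for some continuous functions $\lambda_-\le\lambda_+$ and all $t\in[0,T]$,
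\begin{gather}
\|\partial_t^j\V_1\|_{L^\infty}+h^{-1}\|\partial_t^j\V_2\|_{\mathcal M_b}\le\frac1c\,,\qquad j=0,1,2\,,\label{eq.hyp1}\\
\lambda_-\ge c\,,\qquad \V_1\ge\lambda_++c\quad\text{on }(a,a+c)\cup(b-c,b)\,,\label{eq.hyp2}\\
\sigma(H_D)\cap(\lambda_--c,\lambda_++c)\subset[\lambda_-,\lambda_+]\,.\label{eq.hyp3}
\end{gather}
The potential and $\lambda_\pm$ may depend on $h$ and $\varepsilon$. The assumptions of \cite[Theorem~7.1]{FMN} imply these, with $\lambda_\pm=\lambda^0\pm\Oh(h)$ and a smaller $c$. In Sections~\ref{se.proj} and~\ref{se.adiab}, constants depend only on $a,b,c,T$.

After scaling, $I=h^{-1}(a,b)$ and $I_0=h^{-1}[a+c,b-c]$, and $\V,\dot\V,\ddot\V$ are uniformly bounded from $H^1(I)$ to its dual. Write $H=H_{i\alpha}(t)$, $R=(H-z)^{-1}$ and $R_D=(H_D-z)^{-1}$. Let $\Gamma(t)$ be the boundary of the rectangle
$$
\Omega(t)=\Big\{\lambda_--\frac c2\le\Real z\le\lambda_++\frac c2\,,\ |\Imag z|\le\frac{c\tau}{10}\Big\}\,.
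$$
The resonant projector and the corrector are
\begin{equation}\label{eq.PX}
P(t)=-\frac1{2i\pi}\int_{\Gamma(t)}R\,dz\,,\qquad X(t)=\frac1{2i\pi}\int_{\Gamma(t)}R\dot PR\,dz\,.
\end{equation}
The same formulas for $H_D$ define the orthogonal projector $\Pi(t)$ and $X_D(t)$.

\begin{proposition}\label{pr.P}
There are $h_0,c_1>0$ such that, for $h\le h_0$ and
\begin{equation}\label{eq.angles}
e^{-c_1/h}\le\tau\le\frac\pi4\,,\qquad0\le\tau_0\le\tau\,,
\end{equation}
$\Gamma(t)$ lies in the resolvent set of $H(t)$, $P$ is $C^2$ and $X$ is $C^1$. In $\mathcal L(L^2,\X)$, the operators $P,\dot P,X,\dot X,HP$ are $\Oh(1)$, while $P-\Pi$, $\dot P-\dot\Pi$ and $X-X_D$ are $\Oh(e^{-c_1/h})$.
\end{proposition}

\begin{proof}
Estimates are made at a given time, and derivatives are taken with $z$ fixed. Put $c_0=c^{3/2}/2$. We call an operator $Q(t,z)$ \emph{tempered} if, for some fixed $n$ and for $j\le2$, $\partial_t^jQ=\Oh(\tau^{-n})$ in both $\mathcal L(L^2)$ and $\mathcal L(\X)$. We call it \emph{negligible}, and write $Q\simeq0$, if $\partial_t^jQ=\Oh(\tau^{-n}e^{-c_0/h})$ in $\mathcal L(L^2,\X)$. The product of a tempered and a negligible operator, in either order, is negligible. Only finitely many exponents $n$ occur below, and we choose $c_1$ so that $(n+1)c_1\le c_0$ for all of them.

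\textbf{a) Filling the wells.} Let $\W=\lambda1_{I_0}$ with $\lambda$ a large constant. A tilde indicates that $\V$ is replaced by $\V+\W$. Since $c^{-1}\|u\|^2_{L^\infty(I_0)}\le\frac12\|u'\|^2+C\|u\|^2_{L^2(I_0)}$, \eqref{eq.hyp2} gives
\begin{equation}\label{eq.coer}
\int_I\big(|u'|^2+(\tilde\V-\Real z)|u|^2\big)\ge\frac12\|u'\|^2+\frac c2\|u\|^2\,,\qquad u\in H^1(I)\,,\ z\in\Omega\,.
\end{equation}
On $\Omega$ we have $|\arg z|\le\tau/5$, so that $\Real(-ie^{i\pi/3}e^{-i\tau_0}\sqrt z)\ge0$. With \eqref{eq.coer} and $|\Imag z|\le c/10$, this makes $e^{i\pi/3}\tilde\F(z,t)$ uniformly coercive.

Next, $|k^2-e^{2i\tau}z|\ge\tau(1+k^2)/C$ for real $k$. The sine transform of $\exp(ie^{i\tau}\sqrt z\,x)$ is $\sqrt{2/\pi}\,k/(k^2-e^{2i\tau}z)$, so $J_{i\alpha}(z)$ is $\Oh(\tau^{-2})$ from $H^1(I)$ to $\X$. By \eqref{eq.krein}, $\tilde R$ is tempered and holomorphic on $\Omega$.

\textbf{b) Exponential weights.} Let $\varphi=\frac{\sqrt c}2\,d(\cdot,I_0)$ and $\omega=1_Ie^{-\varphi}$, so that $\W=\omega\W=\W\omega$. Conjugation by $e^{\pm\varphi}$ lowers the real part of the Dirichlet form by $\|\varphi'u\|^2\le\frac c4\|u\|^2$. By \eqref{eq.coer}, $e^{\pm\varphi}\tilde R_De^{\mp\varphi}$ is therefore $\Oh(1)$ from $H^{-1}(I)$ to $H^1_0(I)$, for $z\in\Omega$.

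From now on $z\in\Gamma$. By \eqref{eq.hyp3}, $R_D$ is $\Oh(\tau^{-1})$ between the same spaces. So is $e^\varphi R_De^{-\varphi}$, because $R_D=\tilde R_D+\tilde R_D\W R_D$. Time derivatives are handled with $\dot R_D=-R_D\dot\V R_D$, since $\dot\V$ and $\ddot\V$ commute with the weights. Integrating
$$
R_D=\tilde R_D+\tilde R_D\W\tilde R_D+\tilde R_D\W R_D\W\tilde R_D
$$
over $\Gamma$, where the first two terms contribute nothing, shows that $e^\varphi\Pi e^\varphi$ is tempered.

Let $\chi\in C_0^\infty(I)$ have uniformly bounded derivatives and be equal to $1$ at distance at least $1$ from $\partial I$. On the support of $1-\chi$ we have $\omega\le Ce^{-c_0/h}$. Hence
\begin{equation}\label{eq.cut}
\chi R_D\omega\simeq R_D\omega\,,\qquad (H-z)\chi R_D\omega=\chi\omega-[\partial^2,\chi]R_D\omega\simeq\omega\,,
\end{equation}
and the same holds with tildes.

\textbf{c) Comparison of the resolvents.} We have
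$$
(H-z)(1+\chi R_D\W)\tilde R=1-[\partial^2,\chi]R_D\W\tilde R\simeq1\,.
$$
For small $h$, a Neumann series gives a tempered right inverse of $H-z$. The operator $H-z$ is onto and symmetric for $(\cdot,\cdot)$, so it is injective. Thus $R$ exists on $\Gamma$ and is tempered. By continuity, the contour in \eqref{eq.PX} can be kept fixed for nearby times. This gives the regularity of $P$ and $X$.

From \eqref{eq.cut} we get $R\omega\simeq R_D\omega$. By transposition $\omega R\simeq\omega R_D$, since both sides have their range in $L^2(I)$. The same relations hold with tildes. Therefore
$$
R-\tilde R=R\omega\W\omega\tilde R\simeq R_D\W\tilde R_D=R_D-\tilde R_D\,.
$$
As $\tilde R$ and $\tilde R_D$ are holomorphic on $\Omega$, it follows that $P\simeq\Pi$ and $HP\simeq H_D\Pi$. With one derivative less,
$$
R\dot PR\simeq R\omega\,(e^\varphi\dot\Pi e^\varphi)\,\omega R\simeq R_D\dot\Pi R_D\,,
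$$
so that $X\simeq X_D$.

Finally, in the definitions of $\Pi$ and $X_D$ the rectangle can be enlarged to $|\Imag z|\le c$. On the new contour, $R_D$ is $\Oh(1)$ from $H^{-1}(I)$ to $H_0^1(I)$. Hence $\Pi,\dot\Pi,\ddot\Pi,X_D,\dot X_D$ and $H_D\Pi$ are $\Oh(1)$, with range in $L^2(I)$.
\end{proof}

\section{Adiabatic evolution}\label{se.adiab}

Theorem~\ref{th.growth}, applied to $\V(\varepsilon\,\cdot)$ on $[0,T/\varepsilon]$, provides the dynamical system $U^\varepsilon(t,s)$ of $i\varepsilon\partial_tu=H(t)u$, where $H(t)=H^h_{\theta_0,\V(t)}(\theta)$. For $u_s=P(s)u_s$, $r_s\in L^2(\R)$ and $r\in L^1([0,T];L^2(\R))$, let $u$ be the solution, given by Duhamel's formula, of
$$
i\varepsilon\partial_tu=H(t)u+r(t)\,,\qquad u(s)=u_s+r_s\,.
$$
The approximation is the one of \cite{FMN}. The parallel transport is defined by $\partial_t\Phi(t,s)=[\dot P,P]\Phi(t,s)$ and $\Phi(s,s)=\mathrm{Id}$. We set $w(t)=\Phi(t,s)v(t)$, where
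$$
i\varepsilon\partial_tv=\Phi(s,t)P(t)H(t)P(t)\Phi(t,s)v\,,\qquad v(s)=u_s\,.
$$

\begin{theorem}\label{th.main}
Assume \eqref{eq.hyp1}\eqref{eq.hyp2}\eqref{eq.hyp3}. There are $h_0,c_1,C>0$, depending only on $a,b,c,T$, such that the following holds for $h\le h_0$, $0<\varepsilon\le1$, and $\theta=i\tau$, $\theta_0=i\tau_0$ satisfying \eqref{eq.angles}. Let $\Lambda=\Lambda(1/\varepsilon)$ and $\nu$ be given by \eqref{eq.Lambda}.
\begin{description}
\item[a)] On the whole line,
$$
\max_{t\in[s,T]}\|u(t)-w(t)\|_{L^2(\R)}\le C\varepsilon\Lambda^\nu\|u_s\|+C\Lambda^{2\nu}\Big(\|r_s\|+\frac1\varepsilon\int_s^T\|r(t)\|\,dt\Big)\,.
$$
\item[b)] If $r=0$ and $r_s=0$, then $\displaystyle\max_{t\in[s,T]}\|u(t)-w(t)\|_{L^2((a,b))}\le C\varepsilon\|u_s\|$.
\item[c)] If $d(0,\sigma(H_D(t)))\ge c$ for all $t$, then a) holds with $\Lambda$ replaced by $1$.
\end{description}
\end{theorem}

\begin{proof}
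Note that $\Lambda(T/\varepsilon)\le C\Lambda$. The contributions of $r$ and $r_s$ are bounded by \eqref{eq.g1}, so we take $r=0$ and $r_s=0$.

\textbf{1) The corrector.} The function $w$ satisfies $w=Pw$ and $i\varepsilon\dot w=Hw+i\varepsilon\dot Pw$. From \eqref{eq.PX} we get $[H,X]=P\dot P-\dot PP$. Since $P\dot PP=0$, this gives $[H,X]P=-\dot PP$. The admissible path $(1-i\varepsilon X)w$ thus satisfies
$$
(i\varepsilon\partial_t-H)(1-i\varepsilon X)w=\varepsilon^2(\dot X+X\dot P)w\,.
$$
Duhamel's formula yields
\begin{equation}\label{eq.err}
u(t)-w(t)=i\varepsilon\Big[U^\varepsilon(t,s)X(s)u_s-X(t)w(t)+\int_s^tU^\varepsilon(t,t')\big((\dot X+X\dot P)w\big)(t')\,dt'\Big]\,.
\end{equation}
Put $m=\max_{[s,T]}\|w\|$. Proposition~\ref{pr.P} and \eqref{eq.g2} give
\begin{equation}\label{eq.apriori}
\|u-w\|\le C\varepsilon\Lambda^\nu m\,,\qquad\|1_I(u-w)\|\le C\varepsilon m\,.
\end{equation}

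\textbf{2) A bound on the reduced dynamics.} For small $h$, $\|1_Ew\|=\|1_E(P-\Pi)w\|\le\frac12\|w\|$. Also $\|u_s\|_\X=\|P(s)u_s\|_\X\le C\|u_s\|$. By \eqref{eq.apriori} and \eqref{eq.g2},
$$
m\le2\max\|1_Iw\|\le2\max\|1_Iu\|+C\varepsilon m\le C\|u_s\|+C\varepsilon m\,.
$$
If $C\varepsilon\le\frac12$, this gives $m\le2C\|u_s\|$. For larger $\varepsilon$, a bound of the same form follows from Gronwall's lemma, because $HP$ and $\dot P$ are bounded. With \eqref{eq.apriori}, this proves a) and b).

\textbf{3) The threshold condition.} For c), it suffices to check \eqref{eq.N} with a smaller $c$. Suppose that the Neumann operator on $I$ has an eigenvalue $\lambda$ with $|\lambda|\le c/2$. Its normalized eigenfunction $\psi$ is $\Oh(1)$ in $H^1(I)$. Take $\chi\in C_0^\infty(I)$ equal to $1$ near $I_0$, with $\chi',\chi''=\Oh(h)$. Then $-\partial^2+\V-\lambda$ maps both $\chi\psi$ and $(1-\chi)\psi$ to functions of norm $\Oh(h)$. The assumption of c) gives $\|\chi\psi\|=\Oh(h)$. Testing against $(1-\chi)\psi$ and using \eqref{eq.hyp2} gives $\|(1-\chi)\psi\|=\Oh(h)$. For small $h$ this contradicts $\|\psi\|=1$.

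Hence $\F(0,t)^{-1}$ is uniformly bounded, and so is its derivative $-\F^{-1}\dot\V\F^{-1}$. Condition \eqref{eq.N} is invariant under a change of time scale, so it holds.
\end{proof}

\begin{remark}
For $\tau_0=\tau$ we have $\nu=0$. For $\tau=h^{N_0}$ and $\varepsilon=e^{-S/h}$ we have $\Lambda^{2\nu}\to1$ as $h\to0$, for all $\tau_0\in[0,\tau]$. So the estimate of \cite[Theorem~7.1]{FMN} holds with $\delta=0$, with or without the artificial conditions.
\end{remark}

\begin{remark}
Let $\tau_0=0$. Inside $(a,b)$, $U^\varepsilon(t,s)1_{(a,b)}u_s$ coincides with the unitary evolution of the truncated state $1_{(a,b)}u_s$. Moreover $\|1_Eu_s\|_\X\le Ce^{-c_1/h}\|u_s\|$. By b) and \eqref{eq.g2}, this unitary evolution equals $w(t)+\Oh(\varepsilon+e^{-c_1/h})\|u_s\|$ in $L^2((a,b))$, however small $\varepsilon$ is.
\end{remark}

\section{Optimality of the error estimate}\label{se.lower}

\begin{theorem}\label{th.lower}
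Let $(a,b)=(-1,1)$, $T=3$ and $K\ge2$. There are $c,S,h_0,C>0$ with the following property. For $h\le h_0$ and $\varepsilon\le e^{-S/h}$, there is a potential which satisfies \eqref{eq.hyp1} for all $j\le K$, as well as \eqref{eq.hyp2}\eqref{eq.hyp3}, and for which $P$ has rank one and
$$
\|U^\varepsilon(3,0)u_0-w(3)\|\ge\frac1C\,\varepsilon\,\Lambda(1/\varepsilon)^{\tau/\pi}\|u_0\|\,.
$$
This holds for $\tau_0=0$, every $\tau$ allowed by \eqref{eq.angles}, $s=0$ and every $u_0=P(0)u_0$.
\end{theorem}

The potential depends on $h$ and $\varepsilon$, with uniform bounds. It consists of a flat island, a well of width $\Oh(h)$ and an attractive delta interaction. For $\varepsilon=e^{-S/h}$ it belongs to the class of \cite[Theorem~7.1]{FMN}. In this section, $o(1)$ refers to the limit $h\to0$, uniformly in $\tau$ and in $\varepsilon\le e^{-S/h}$, with $S$ large enough according to $K$.

\subsection{A double barrier model}

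We use the scaled variable, so that $I=(-\ell,\ell)$ with $\ell=1/h$. Let $V_0=4\cdot1_{\{1<|y|<\ell\}}$. For $0\le\kappa\le1$, let $f_\kappa$ solve $f''=(V_0+\kappa^2)f$ on $\R_+$, with $f_\kappa=e^{-\kappa(y-\ell)}$ for $y\ge\ell$. Put $\mathsf a(\kappa)=-2f_\kappa'(0)/f_\kappa(0)$. With $m=\sqrt{4+\kappa^2}$, one finds
$$
\mathsf a(\kappa)=2\,\frac{d+\kappa\tanh\kappa}{1+d\,\kappa^{-1}\tanh\kappa}\,,\qquad
d=m\,\frac{\kappa+m\tanh(m(\ell-1))}{m+\kappa\tanh(m(\ell-1))}\,.
$$
So $\mathsf a$ is positive, and it is bounded with all its derivatives, uniformly in $\ell\ge2$.

The operator $L_\kappa=-\partial^2+V_0-\mathsf a(\kappa)\delta_0$ on $\R$ is a rank one form perturbation of a non-negative operator. For $\kappa>0$, its negative spectrum is thus the simple eigenvalue $-\kappa^2$, with normalized eigenfunction
$$
\phi_\kappa=n(\kappa)f_\kappa(|y|)\,,\qquad n(\kappa)=\sqrt\kappa\Big(1+2\kappa\int_0^\ell f_\kappa^2\Big)^{-1/2}\,.
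$$
For $j\le2$ we have $|\partial_\kappa^jf_\kappa|\le e^{C/h}$ on $[0,\ell]$. Consequently
\begin{equation}\label{eq.n}
|n^{(j)}|\le e^{C/h}\kappa^{\frac12-j}\,,\qquad\|\partial_\kappa\phi_\kappa\|\le e^{C/h}\kappa^{-1}\,.
\end{equation}

The potential of Theorem~\ref{th.lower} is
\begin{equation}\label{eq.model}
\V(t)=V_0-\mathsf a(\kappa(t))\delta_0+\zeta_0(t)q\,.
\end{equation}
Here $q$ is a real, bounded, compactly supported function, independent of $h$ and chosen in Section~\ref{se.end}. The smooth function $\zeta_0$ vanishes at $t=0$ and for $t\ge1$, and $\dot\zeta_0(0)>0$. It is chosen after $q$, so that $\|\zeta_0q\|_{L^\infty}$ is below a small absolute constant.

To define $\kappa(t)$, set
$$
p=4K+3\,,\qquad T_1=\varepsilon^{-1+\frac1p}\,,\qquad T_2=\varepsilon^{-1+\frac2p}\,,\qquad N=\ln\frac{T_1}{T_2}=\frac1p\ln\frac1\varepsilon\,.
$$
Let $\eta>0$ be a small absolute constant, and let $\gamma>1$ solve
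\begin{equation}\label{eq.gamma}
N\gamma e^{-\pi\gamma}=\eta\,.\qquad\text{Then }\gamma\sim\frac{\ln N}\pi\ \text{ and }\ e^{\pi\gamma}\asymp\Lambda(1/\varepsilon)\,.
\end{equation}
Let $\mu\sim\sqrt{\gamma/2}$ be given by Lemma~\ref{le.profile}, and put $\kappa_*=\mu T_1^{-1/2}$. Fix a smooth $\zeta:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $r=T_2+(3-t)/\varepsilon$, define
$$
\kappa(t)=\begin{cases}\kappa_*+(1-\kappa_*)\zeta(t)^p\,,&0\le t\le2\,,\\[1mm]
\kappa_*+\zeta\big(1+\frac{r-T_1}{T_2}\big)\big(\mu r^{-1/2}-\kappa_*\big)\,,&2\le t\le3\,.\end{cases}
$$
Thus $\kappa$ equals $1$ on $[0,1]$, goes down to $\kappa_*$, and finally equals $\mu r^{-1/2}$ for $T_2\le r\le T_1$. On $[2,3]$ and for $j\le K$,
$$
|\partial_t^j\kappa|\le C\varepsilon^{-j}\mu T_2^{-\frac12-j}=C\mu\,\varepsilon^{\frac12-\frac{2j+1}p}=o(1)\,.
$$
So \eqref{eq.hyp1} holds up to the order $K$.

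Consider the limit operator $-\partial^2+4\cdot1_{\{|y|>1\}}-\mathsf a\delta_0$ on $\R$. Since $\frac\pi2<2<\pi$, it has exactly one eigenvalue $\lambda_1\in(0,4)$ with an odd eigenfunction, and $\lambda_1$ does not depend on $\mathsf a$. This eigenvalue is simple, hence uniformly isolated for bounded $\mathsf a$. As $\ell\to\infty$, the min-max values of the Dirichlet problem on $I$ decrease to those of the limit operator. By Dini's theorem, the convergence is uniform in $\mathsf a$. As $\zeta_0q$ is small, $H_D(t)$ has a simple, uniformly isolated eigenvalue $\lambda_1^h(t)$ close to $\lambda_1$. So \eqref{eq.hyp2}\eqref{eq.hyp3} hold with $\lambda_\pm=\lambda_1^h$, and $P$ has rank one.

\subsection{A contracting bound state}

Let $\mathcal U(t,s)$ be the unitary propagator of $i\varepsilon\partial_tu=(-\partial^2+\V(t))u$ on $\R$. Let $Q_\gamma=1_{[\gamma-1,\gamma+1]}(A)$.

\begin{proposition}\label{pr.mellin}
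Up to a phase factor, $\mathcal U(1,0)\phi_1=\phi_1+o(1)$. If $\eta$ is small enough, then $\|Q_\gamma\,\mathcal U(3,1)\phi_1\|\ge\frac14\sqrt\eta$ for small $h$.
\end{proposition}

\begin{proof}
\textbf{a) The interval $[0,1]$.} The ground state is uniformly isolated, and $\V(1)=\V(0)$. The usual adiabatic theorem \cite{Kat1}, that is, \eqref{eq.err} for the self-adjoint operator and its ground state projector, gives the first claim with an error $\Oh(\varepsilon)$.

\textbf{b) The interval $[1,2]$.} Let $g_\kappa$ be the even function which solves $(-\partial^2+V_0+\kappa^2)g_\kappa=\partial_\kappa\phi_\kappa$ for $y>0$ and is given on $E$ by
$$
g_\kappa=(b_1x+b_2x^2)e^{-\kappa x}\,,\qquad b_2=-\frac n{4\kappa}\,,\quad b_1=\frac{n'+2b_2}{2\kappa}\,.
$$
Since $\int_0^\infty\phi_\kappa\partial_\kappa\phi_\kappa=0$, the Wronskian of $g_\kappa$ and $\phi_\kappa$ vanishes at $y=0^+$. Hence $g_\kappa\in D(L_\kappa)$. By \eqref{eq.n}, and by Gronwall's lemma on $[0,\ell]$,
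$$
\|g_\kappa\|+\kappa\|\partial_\kappa g_\kappa\|\le e^{C/h}\kappa^{-3}\,.
$$
Now
$$
(i\varepsilon\partial_t-L_\kappa)\Big[e^{\frac i\varepsilon\int\kappa^2}(\phi_\kappa+i\varepsilon\dot\kappa g_\kappa)\Big]=-\varepsilon^2e^{\frac i\varepsilon\int\kappa^2}\partial_t(\dot\kappa g_\kappa)\,.
$$
On $[1,2]$ we have $|\partial_t^j\kappa|\le C\kappa^{1-j/p}$ for $j=1,2$, and $\dot\kappa$ vanishes at both ends. So, up to a phase, $\mathcal U(2,1)\phi_1$ equals $\phi_{\kappa_*}$ with an error at most
$$
e^{C/h}\varepsilon\kappa_*^{-2-2/p}\le e^{C/h}\varepsilon^{1/p^2}=o(1)\,.
$$

\textbf{c) From $t=2$ to $r=T_1$.} The total variation of $\ln\kappa$ on this interval is $\Oh(T_2/T_1)$. By \eqref{eq.n}, $e^{\frac i\varepsilon\int\kappa^2}\phi_\kappa$ approximates a solution within $e^{C/h}\varepsilon^{1/p}=o(1)$. At $r=T_1$, the state is therefore still $\phi_{\kappa_*}+o(1)$, up to a phase.

\textbf{d) The self-similar stage $T_2\le r\le T_1$.} The equation is $(-i\partial_r-L_\kappa)u=0$, with $\kappa=\mu r^{-1/2}$. Take $\varsigma=\frac12+i\gamma$ and $F$ as in Lemma~\ref{le.profile}, and set
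$$
\Psi(r)=\sqrt\mu\;r^{-\varsigma/2}\times\begin{cases}f_\kappa(|y|)&\text{on }I\,,\\ F(x/\sqrt r)\,\zeta(x/\sqrt{T_1})&\text{on }E\,.\end{cases}
$$
Since $F(0)=1$ and $F'(0)=-\mu$, we have $\Psi(r)\in D(L_\kappa)$. By \eqref{eq.F3} and $e^{C/h}\kappa_*=o(1)$, $\Psi(T_1)$ equals $\phi_{\kappa_*}+o(1)$ up to a phase. The remainder $(-i\partial_r-L_\kappa)\Psi$ has three parts.
\begin{itemize}
\item On $I$, where $L_\kappa\Psi=-\kappa^2\Psi$, its norm is at most $e^{C/h}\gamma^2r^{-5/4}$.
\item The commutator with the cut-off is supported in $\sqrt{T_1}\le x\le2\sqrt{T_1}$. By \eqref{eq.F2}, its norm is at most $C\sqrt\mu/(\gamma T_1)$.
\item By \eqref{eq.F1}, the rest has norm at most $C_*\gamma e^{-\pi\gamma}/r$, with an absolute constant $C_*$.
\end{itemize}
The integrals of these bounds over $[T_2,T_1]$ are $o(1)$, $o(1)$ and $C_*\eta$. Hence, up to a phase,
\begin{equation}\label{eq.Psi}
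\|\mathcal U(3,1)\phi_1-\Psi(T_2)\|\le C_*\eta+o(1)\,.
\end{equation}

\textbf{e) The wave left behind.} On the right half-line, consider the unit vector
$$
\psi(x)=\frac2{\sqrt N}\,x^{-\varsigma}\,1_{\{(T_1T_2)^{1/4}\le x\le T_1^{1/2}\}}\,.
$$
On its support $x/\sqrt{T_2}\ge e^{N/4}$, while $e^{\pi\gamma}=\Oh(N\ln N)$. By \eqref{eq.F2}, $\Psi(T_2)=\sqrt\mu\,c_\gamma x^{-\varsigma}(1+o(1))$ there. Thus
$$
|\langle\psi,\Psi(T_2)\rangle|^2\sim\frac N4\,\mu|c_\gamma|^2\sim\frac12N\gamma e^{-\pi\gamma}=\frac\eta2\,.
$$
In the variable $\ln x$, $A$ becomes $i\partial$, and $\psi$ becomes a plane wave with eigenvalue $\gamma$, restricted to an interval of length $N/4$. So $\|(1-Q_\gamma)\psi\|^2=\Oh(1/N)$. With \eqref{eq.Psi},
$$
\|Q_\gamma\,\mathcal U(3,1)\phi_1\|\ge\sqrt{\eta/2}-C_*\eta-o(1)\,.
$$
It suffices to fix $\eta$ so that $C_*\eta\le\frac12\sqrt{\eta/2}$.
\end{proof}

\subsection{The lower bound}\label{se.end}

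\begin{proof}[Proof of Theorem~\ref{th.lower}]
\textbf{a) Choice of $q$.} Let $\psi_0^h$ and $\psi_1^h$ be the real normalized eigenfunctions of $H_D(0)$ for its lowest eigenvalue and for $\lambda_1^h(0)$. With suitable signs, they converge in $L^2(\R)$ to the eigenfunctions $\psi_0$ and $\psi_1$ of the limit operator, with eigenvalues $-1$ and $\lambda_1$. Indeed, cut-offs of $\psi_0$ and $\psi_1$ are quasimodes for simple, uniformly isolated eigenvalues. For the same reason $\phi_1\to\psi_0$.

Let $\Sigma=(H_D(0)-\lambda_1^h(0))^{-1}(1-\Pi(0))$, which is bounded independently of $h$ and $q$. At $t=0$ we have $\Pi X_D\Pi=0$, $[H_D,X_D]\Pi=-\dot\Pi\Pi$ and $\dot\Pi\psi_1^h=-\Sigma\dot\V\psi_1^h$. Therefore
$$
f:=X_D(0)\psi_1^h=\dot\zeta_0(0)\,\Sigma^2q\psi_1^h\,.
$$
Since $\psi_1\ne0$ almost everywhere, a bounded and compactly supported truncation $q$ of $(1+\lambda_1)^2\psi_0/\psi_1$ makes $\|q\psi_1-(1+\lambda_1)^2\psi_0\|$ as small as we like. We fix $q$ so that, for small $h$,
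$$
\|\Sigma^2q\psi_1^h-\phi_1\|\le\tfrac18\sqrt\eta\,.
$$
Proposition~\ref{pr.mellin} then gives $\|Q_\gamma\,\mathcal U(3,0)f\|\ge1/C$. As $f$ is supported in $I$, $e^{\tau A}f=f$. By Theorem~\ref{th.growth} and \eqref{eq.gamma},
\begin{equation}\label{eq.ampl}
\|U^\varepsilon(3,0)f\|=\|e^{\tau A}\mathcal U(3,0)f\|\ge\frac1Ce^{\tau(\gamma-1)}\ge\frac1{C'}\Lambda^{\tau/\pi}\,.
\end{equation}

\textbf{b) Decay of the resonant state.} Let $z(t)$ be the resonance, and let $\psi$ be the restriction to $I$ of its eigenfunction. The imaginary part of $(\bar\psi,\F(z,t)\psi)=0$ reads
$$
-\Imag z\,\|\psi\|^2_{L^2(I)}=\Real\sqrt z\,\big(|\psi(-\ell)|^2+|\psi(\ell)|^2\big)\,.
$$
Since $\psi'(\ell)=i\sqrt z\,\psi(\ell)$, integrating the differential equation from $y=\ell$ gives $\|\psi\|_{L^2(I)}\le e^{C/h}|\psi(\ell)|$. Hence $-\Imag z(t)\ge e^{-C/h}$.

As $P$ has rank one, we may take $u_0=P(0)\psi_1^h=\psi_1^h+o(1)$, and then $w(t)=e^{-\frac i\varepsilon\int_0^tz}\Phi(t,0)u_0$. For large $S$ it follows that
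$$
\|w(3)\|+\int_0^3\|w(t)\|\,dt=o(1)\,.
$$

\textbf{c) Conclusion.} By b) and \eqref{eq.g2}, the last two terms in the bracket of \eqref{eq.err} are $o(\Lambda^{\tau/\pi})$ at $t=3$. By Proposition~\ref{pr.P}, $\|X(0)u_0-f\|_\X=o(1)$. So the first term is $U^\varepsilon(3,0)f+o(\Lambda^{\tau/\pi})$, and \eqref{eq.ampl} ends the proof.
\end{proof}

\begin{remark}
The order $\varepsilon$ in Theorem~\ref{th.main}-b) is optimal for every $\tau_0\in[0,\tau]$. In the same model, take $u_0=P(0)\psi_1^h$ and $g=\chi\psi_0^h$, with $\chi$ as in \eqref{eq.cut}. For $t\le1$,
$$
\partial_t(g,u-w)=-\frac i\varepsilon(Hg,u-w)-(g,\dot Pw)\,.
$$
By the choice of $q$, the last term has modulus at least $1/C$ at $t=0$, and its derivative is $\Oh(1/\varepsilon)$. Integration over $[0,\delta\varepsilon]$, with $\delta$ small and fixed, gives $\max_t\|1_I(u-w)\|\ge\varepsilon/C'$.
\end{remark}

\begin{remark}
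For $\tau_0=0$, the factor $\Lambda^{2\nu}$ in \eqref{eq.g1} is optimal as well. Let $\mathcal U_1=\mathcal U(3,1)$, and take a unit vector $g=Q_\gamma g$ with $|\langle g,\mathcal U_1\phi_1\rangle|\ge\frac14\sqrt\eta$. Run \eqref{eq.model} backwards from $t=3$ to $t=1$, keep it fixed for a time $\varepsilon t_0$, and run it forwards again. The unitary propagator is $\mathcal U_{t_0}=\mathcal U_1e^{-it_0L_1}\mathcal U_1^{\top}$. The mean of $e^{-it_0}\langle g,\mathcal U_{t_0}\bar g\rangle$ over $t_0\in[0,t_1]$ equals $\langle g,\mathcal U_1\phi_1\rangle^2+\Oh(1/t_1)$. So $|\langle g,\mathcal U_{t_0}\bar g\rangle|\ge\eta/32$ for some bounded $t_0$. The norms of $e^{-\tau A}g$ and $e^{\tau A}\bar g$ are at most $e^{-\tau(\gamma-1)}$. Hence the deformed propagator has norm at least $\Lambda^{2\tau/\pi}/C$.
\end{remark}

\appendix
\section{Laplace and sine transforms along rays}

\begin{lemma}
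Let $0<\omega<\pi$. For a function $g$ on $\R_+$ with values in a Hilbert space, set $\mathcal Tg(r)=\int_0^\infty\exp(-ire^{-i\omega}s)g(s)\,ds$. Then
\begin{gather}
\int_0^\infty\|\mathcal Tg\|^2\,dr\le2\pi\int_0^\infty\|g\|^2\,ds\,,\label{eq.L1}\\
\int_0^\infty\|\mathcal Tg\|^2\,r\,dr\le\frac C{\sin\omega}\int_0^\infty\|g\|^2\,\frac{ds}s\,.\label{eq.L2}
\end{gather}
For a bounded function $g$ on $[0,T]$,
\begin{equation}\label{eq.L3}
\int_0^\infty\|g^\sharp(re^{-i\omega})\|^2\min(1,r)\,dr\le C\,\frac{\ln(T+20)}{\sin\omega}\,\sup\|g\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega'=\frac\pi2-\omega$. For $d>0$, the map $s^{1-d}g(s)\mapsto r^d\mathcal Tg(r)$ is, after the inversion $s\mapsto1/s$, a convolution on $(\R_+,\frac{ds}s)$. By Plancherel's theorem, its squared norm is $\sup_{\xi\in\R}|\Gamma(d+i\xi)|^2e^{2\omega'\xi}$. Now
$$
|\Gamma(\tfrac12+i\xi)|^2=\frac\pi{\cosh\pi\xi}\le2\pi e^{-\pi|\xi|}\,,\qquad
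|\Gamma(1+i\xi)|^2=\frac{\pi\xi}{\sinh\pi\xi}\le(1+2\pi|\xi|)e^{-\pi|\xi|}\,,
$$
and $\pi-2|\omega'|\ge2\sin\omega$. This gives \eqref{eq.L1} and \eqref{eq.L2}. For \eqref{eq.L3}, apply \eqref{eq.L1} to the part $s\le1$ of $g(T-s)$, and \eqref{eq.L2} to the part $1<s\le T$.
\end{proof}

\begin{lemma}\label{le.sine}
Let $f\in L^2(\R_+)$. Assume that $\hat f$ extends to an entire function which is polynomially bounded for $-\beta\le\arg k\le0$ and square integrable on $e^{-i\beta}\R_+$. Then $f\in D(e^{\beta A})$. For $0\le\beta'\le\beta$, the sine transform of $e^{\beta'A}f$ is $e^{-i\beta'/2}\hat f(e^{-i\beta'}\cdot)$.
\end{lemma}

\begin{proof}
The unitary map $f\mapsto\mathsf f(\xi)=e^{\xi/2}\hat f(e^\xi)$ turns $e^{-i\vartheta A}$ into the translation by $\vartheta$. The Gaussians $g_d=e^{-(\xi-d)^2}$, $d\in\R$, span a dense, translation invariant subspace of $D(e^{\beta A})$, hence a core. Cauchy's theorem gives
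$$
\langle e^{\beta'A}g_d,\mathsf f\rangle=\int_\R g_d(\xi)\,\mathsf f(\xi-i\beta')\,d\xi\,.
$$
For $\beta'=\beta$, this shows that $\mathsf f\in D(e^{\beta A})$. For $\beta'\le\beta$, the functions $e^{\beta'A}\mathsf f$ and $\mathsf f(\cdot-i\beta')$ have the same integral against every $g_d$, so they coincide.
\end{proof}

\section{A self-similar profile}

\begin{lemma}\label{le.profile}
For large $\gamma$, put $\varsigma=\frac12+i\gamma$ and $\mu=2\pi e^{-\pi\gamma/2}|\Gamma(\varsigma/2)|^{-2}$. Then $\mu\sim\sqrt{\gamma/2}$. There are $F\in C^\infty([0,\infty))$ with $F(0)=1$, $F'(0)=-\mu$, and $c_\gamma\in\C$ with $|c_\gamma|^2=2\mu/\cosh\pi\gamma$, such that
\begin{gather}
\sqrt\mu\,\big\|F''+\tfrac i2(\xi F'+\varsigma F)\big\|_{L^2(\R_+)}\le C\gamma e^{-\pi\gamma}\,,\label{eq.F1}\\
|F|+|\xi F'|\le C\gamma^{-1}\xi^{-1/2}\,,\qquad|F-c_\gamma\xi^{-\varsigma}|\le C\sqrt\mu\,\xi^{-5/2}\qquad\text{for }\xi\ge1\,,\label{eq.F2}\\
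\lim_{\gamma\to\infty}\sqrt\mu\,\|F-e^{-\mu\xi}\|_{L^2((0,2))}=0\,.\label{eq.F3}
\end{gather}
\end{lemma}

\begin{proof}
The behaviour of $\mu$ is Stirling's formula. For $\xi>0$, set
$$
Y(\xi)=\int_0^\infty k^{\varsigma-1}e^{-ik^2-k\xi}\,dk=e^{-i\pi\varsigma/4}\int_0^\infty k^{\varsigma-1}\exp\big(-k^2-e^{-i\pi/4}k\xi\big)\,dk\,.
$$
The second expression is entire in $\xi$. Integrating $\partial_k(k^\varsigma e^{-ik^2-k\xi})$ gives
\begin{equation}\label{eq.ode}
Y''+\tfrac i2(\xi Y'+\varsigma Y)=0\,.
\end{equation}
We have $Y(0)=\frac12e^{-i\pi\varsigma/4}\Gamma(\frac\varsigma2)$, so that $|Y(0)|^2=\frac\pi{2\mu}$. Put $F_0=Y/Y(0)$ and $c_\gamma=\Gamma(\varsigma)/Y(0)$. The reflection formula for $\Gamma$ gives
$$
F_0'(0)=-e^{-i\pi/4}\,\frac{\Gamma(\frac34+\frac{i\gamma}2)}{\Gamma(\frac14+\frac{i\gamma}2)}=-\frac\mu{1+ie^{-\pi\gamma}}\,.
$$
Define $F=F_0-(F_0'(0)+\mu)\,\xi e^{-\mu\xi}$. The correction is $\mu\xi e^{-\mu\xi}$ times a constant of size $\Oh(e^{-\pi\gamma})$. With \eqref{eq.ode}, this gives \eqref{eq.F1}. It also shows that \eqref{eq.F2} and \eqref{eq.F3} need only be checked for $F_0$.

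Two integrations by parts give $Y=\varsigma^{-2}\int_0^\infty k^{\varsigma-1}(k\partial_k)^2e^{-ik^2-k\xi}\,dk$, and similarly for $\xi Y'$. Hence $|Y|+|\xi Y'|\le C\gamma^{-2}\xi^{-1/2}$ for $\xi\ge1$. From $|e^{-ik^2}-1|\le k^2$ we get $|Y-\Gamma(\varsigma)\xi^{-\varsigma}|\le C\xi^{-5/2}$. Division by $Y(0)$ proves \eqref{eq.F2}.

By \eqref{eq.ode}, $g=e^{i\xi^2/8}F_0$ solves $g''=(\frac\gamma2-\frac{\xi^2}{16})g$, with $g(0)=1$ and $g'(0)/\mu\to-1$. Continuous dependence for this equation shows that $F_0(\xi/\mu)\to e^{-\xi}$ locally uniformly. On $[0,2]$ we also have $(|g|^2)''\ge(\gamma-\frac12)|g|^2\ge\mu^2|g|^2$. The maximum principle then gives
$$
|F_0(\xi)|^2\le e^{-\mu\xi}+|F_0(2)|^2\le e^{-\mu\xi}+C\gamma^{-2}\,,\qquad0\le\xi\le2\,.
$$
Thus $\mu\int_{R/\mu}^2|F_0|^2\le e^{-R}+o(1)$ for every fixed $R$. Together with the local convergence, this proves \eqref{eq.F3}.
\end{proof}

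\end{document}
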